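\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bProj}{\operatorname{\mathbf{Proj}}}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\sing}{{\mathrm{sing}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\scY}{\mathcal{Y}}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}

\title{A note on \v{C}ech complexes and\\ stable derived categories}
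\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kobayashi, Mase and Ueda
\cite{KMU} which describes the push-forward from the graded stable
derived category of an exceptional unimodal singularity to the derived
category of a K3 surface. Once Orlov's equivalence is moved to the other
side of the statement, the two functors to be compared are given by the
same \v{C}ech complex.
\end{abstract}

\section{Introduction}
\label{sc:introduction}

Fix one of the 14 exceptional unimodal singularities of Arnold
\cite{Arnold}, together with a weighted homogeneous equation $f(x,y,z)$
for it. In each of the 14 cases, the weights $a,b,c$ of the variables and
the degree $h$ of $f$ satisfy $h=a+b+c+1$. Add a variable $w$ of weight
one, take a weighted homogeneous polynomial $g(x,y,z,w)$ with
$g(x,y,z,0)=f$, and put
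\[
 S=\bC[x,y,z,w]/(g), \qquad R=S/(w)=\bC[x,y,z]/(f).
\]
The surjection $S\to R$ defines a closed embedding of stacks
\[
 \iota:\scY_\infty=\bProj R\hookrightarrow\scY=\bProj S.
\]
For general $g$, the stack $\scY$ is an orbifold K3 surface compactifying
the Milnor fiber of $f$. We will not need any genericity assumption.

For $A=R$ or $S$, write $D^b_\sing(\gr A)$ for the \emph{stable derived
category}, that is, the bounded derived category of finitely generated
graded $A$-modules modulo perfect complexes. The rings $R$ and $S$ are
Gorenstein with parameters $-1$ and $0$, so that Orlov's theorem
\cite[Theorem 2.5]{Orlov} provides a fully faithful functor and an
equivalence
\[
 \Psi_R:D^b\coh\scY_\infty\to D^b_\sing(\gr R), \qquad
 \Psi_S:D^b_\sing(\gr S)\simto D^b\coh\scY .
\]
We normalize them as in \cite{KMU}; the definition is recalled in
Section \ref{sc:cech}. Restriction of scalars gives the
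\emph{push-forward functor}
\[
 \Phi_\sing:D^b_\sing(\gr R)\to D^b_\sing(\gr S).
\]

\begin{theorem}[{Kobayashi, Mase and Ueda \cite[Theorem 1.1]{KMU}}]
\label{th:main}
There is an isomorphism
\[
 \Psi_S\circ\Phi_\sing\circ\Psi_R\cong\iota_*
\]
of functors from $D^b\coh\scY_\infty$ to $D^b\coh\scY$, and the residue
field $R/\frakm_R$ of the origin satisfies
\[
 \Psi_S\circ\Phi_\sing(R/\frakm_R)\cong\scO_\scY[2].
\]
\end{theorem}

The proof in \cite{KMU} treats the four categories involved as components
of semiorthogonal decompositions of derived categories of graded modules.
It rearranges one of Orlov's decompositions, shows that restriction of
scalars preserves an orthogonality condition, defines two auxiliary
functors by projecting to the components, and checks that three squares
of functors commute.

None of these steps is needed if one works with $\Psi_S^{-1}$ instead of
$\Psi_S$. Both $\Psi_R$ and $\Psi_S^{-1}$ send a complex of sheaves $\scF$
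to the class of $\bigoplus_{j\ge0}\RG(\scF(j))$. The first assertion,
written as $\Phi_\sing\circ\Psi_R\cong\Psi_S^{-1}\circ\iota_*$, then holds
because $\scF$ and $\iota_*\scF$ have the same \v{C}ech complex. The
second holds because the cohomology of
$\bigoplus_{j\ge0}\RG(\scO_\scY(j))$ consists of the free module $S$,
which vanishes in the stable derived category, and the line
$H^2(\scO_\scY)$. Orlov's theorem serves only to define the functors in
the statement.

The formula for the functors is due to Orlov
\cite[Section 2.1 and Remark 2.6]{Orlov}. Burke and Stevenson \cite{BS}
give an account of his theorem based on local cohomology, and Brown, Dey,
Fatin, Li, Sayrafi and Tribone \cite{M2} use the formula for machine
computation. The correspondence between the residue field and the
structure sheaf is also derived, by means of the duality
$\mathbf{R}\mathrm{Hom}(-,S)$, in \cite[Section 1.3]{Galinat} and
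\cite[Section 2]{M2} for rings generated in degree one. Ueda \cite{Ueda}
describes $\Phi_\sing$ in terms of matrix factorizations. All the tools
used below are standard, and the point of this note is that they give
Theorem \ref{th:main} directly.

In Section \ref{sc:cech}, we prove Theorem \ref{th:general}, which
contains Theorem \ref{th:main} and its generalization in
\cite[Section 2]{KMU} for commutative rings. Section \ref{sc:nc} removes
the commutativity assumption, and is not needed for Theorem
\ref{th:main}.

\section{\v{C}ech complexes and push-forward}
\label{sc:cech}

Let $A=\bigoplus_{j\ge0}A_j$ be a commutative Noetherian graded algebra
over a field $k=A_0$. We put $\frakm_A=A_{\ge1}$ and regard
$k=A/\frakm_A$ as a graded module. Twists are given by $M(p)_j=M_{p+j}$,
and $\uExt$ denotes graded Ext. We assume that $A$ is \emph{Gorenstein}
of dimension $n$ with parameter $a_A$. This means that $A$ has injective
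dimension $n$ and
\begin{equation}\label{eq:gorenstein}
 \uExt^i_A(k,A)\cong
 \begin{cases}
  k(a_A) & i=n,\\
  0 & i\ne n.
 \end{cases}
\end{equation}
The integer $n$ is then also the Krull dimension of $A$.

Let $\Gr A$ be the category of graded $A$-modules and
$\pi:\Gr A\to\QGr A$ be its quotient by the \emph{torsion} modules, those
in which every element is killed by a power of $\frakm_A$. Finitely
generated modules give full subcategories $\gr A$ and $\qgr A$, and we set
$\scO=\pi A$. Serre's theorem \cite[Proposition 2.16]{Orlov} identifies
$\qgr A$ with the category of coherent sheaves on $\bProj A=[U/\Gm]$,
where $U=\Spec A\setminus\{\frakm_A\}$. The right adjoint of $\pi$ is
\[
 \Gamma_*(\scF)=\Gamma(U,\scF)=\bigoplus_{j\in\bZ}\Gamma(\bProj A,\scF(j)).
\]
As usual, $D^b(\gr A)$ is identified with the full subcategory of
$D^b(\Gr A)$ of complexes with finitely generated cohomology. We write
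$q:D^b(\gr A)\to D^b_\sing(\gr A)$ for the quotient by perfect complexes.

The part of $\RG_*$ in non-negative internal degrees is a functor
$\RG_{\ge0}:D^b(\qgr A)\to D^b(\gr A)$, called $\mathbf{R}\omega_0$ in
\cite[Section 2.1]{Orlov}. \emph{Orlov's functor} is
\begin{equation}\label{eq:theta}
 \Theta_A=q\circ\RG_{\ge0}:D^b(\qgr A)\to D^b_\sing(\gr A).
\end{equation}
It is fully faithful if $a_A\le0$, and an equivalence if $a_A=0$
\cite[Theorem 2.5 and Remark 2.6]{Orlov}. In \cite[Section 2]{KMU} the
same functor is written as a composite
\[
 D^b(\qgr A)\simto\scD_0^A\subset\scT_0^A\simto D^b_\sing(\gr A)
\]
through two subcategories of $D^b(\gr A)$; by their construction in
\cite[Lemma 2.4]{Orlov}, the first arrow is $\RG_{\ge0}$ and the last is
the restriction of $q$. Thus the functors in Theorem \ref{th:main} are
\[
 \Psi_R=\Theta_R, \qquad \Psi_S=\Theta_S^{-1}.
\]

We use two textbook facts on $\RG_*$. First, let
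$\mathbf{x}=(x_1,\dots,x_r)$ be homogeneous generators of $\frakm_A$, some
of which may be zero. The \emph{\v{C}ech complex}
\[
 C(\mathbf{x};M)=\Bigl\{\bigoplus_i M_{x_i}\to\bigoplus_{i<j}M_{x_ix_j}
  \to\cdots\to M_{x_1\cdots x_r}\Bigr\},
\]
which starts in cohomological degree zero, is exact in $M$ and vanishes
on torsion modules. It is therefore a functor of $\pi M$, and extends to
$D^b(\qgr A)$ by taking total complexes. Its sheafification is a
functorial resolution of $\pi M$ by direct images from $\Gm$-stable affine
open subsets of $U$. These are $\Gamma_*$-acyclic, so that
\begin{equation}\label{eq:cech}
 \RG_*\cong C(\mathbf{x};-)
\end{equation}
as functors from $D^b(\qgr A)$ to $D^b(\Gr A)$. Second, there is a
distinguished triangle
\begin{equation}\label{eq:triangle}
 \RG_\frakm(A)\to A\to\RG_*(\scO)\to\RG_\frakm(A)[1],
\end{equation}
where $\Gamma_\frakm$ takes the torsion submodule. The cohomology of the
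first term is the \emph{local cohomology}
$H^i_\frakm(A)=\varinjlim_{p\ge1}\uExt^i_A(A/A_{\ge p},A)$.

The next lemma is well known (cf.\ \cite{GW}).

\begin{lemma}\label{lm:local}
If $a_A=0$, then $\RG_\frakm(A)_{\ge0}\cong k[-n]$.
\end{lemma}

\begin{proof}
For $p\ge1$, the kernel of $A/A_{\ge p+1}\to A/A_{\ge p}$ is a finite sum
of copies of $k(-p)$, and $\uExt^*_A(k(-p),A)$ lies in internal degree
$-p<0$ by \eqref{eq:gorenstein}. Hence the direct system defining
$H^i_\frakm(A)$ is constant in non-negative degrees. Its first term
$\uExt^i_A(k,A)$ is $k$ for $i=n$ and zero otherwise.
\end{proof}

Now let $S$ be a ring as above and $R=S/(w)$, where $w$ is a homogeneous
non-zero-divisor of degree $d>0$. Then $R$ is Gorenstein with parameter
$a_S-d$ \cite[Proposition 2.2.10]{GW}. Restriction of scalars
$\Phi_{\gr}$ is exact and preserves torsion modules. It also preserves
perfect complexes, since $R$ is the cone of $w:S(-d)\to S$. It therefore
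induces functors $\Phi_{\qgr}$ and $\Phi_\sing$ with
$\Phi_{\qgr}\circ\pi=\pi\circ\Phi_{\gr}$ and
$\Phi_\sing\circ q=q\circ\Phi_{\gr}$. The case $d=1$ of the following
statement is the theorem of \cite[Section 2]{KMU}.

\begin{theorem}\label{th:general}
Assume that $S$ has dimension $n$ and parameter zero. Then
\[
 \Theta_S^{-1}\circ\Phi_\sing\circ\Theta_R\cong\Phi_{\qgr}
 \qquad\text{and}\qquad
 \Theta_S^{-1}\circ\Phi_\sing(R/\frakm_R)\cong\scO[n-1].
\]
\end{theorem}

\begin{proof}
Choose homogeneous generators $\mathbf{x}$ of $\frakm_S$. Their images
$\bar{\mathbf{x}}$ generate $\frakm_R$. The elements $x_i$ and $\bar x_i$
act in the same way on an $R$-module $M$, so that
\[
 \Phi_{\gr}\,C(\bar{\mathbf{x}};M)=C(\mathbf{x};\Phi_{\gr}M)
\]
functorially in $M$. By \eqref{eq:cech}, the part of this equality in
non-negative degrees reads
\begin{equation}\label{eq:commute}
 \Phi_{\gr}\circ\RG_{\ge0}\cong\RG_{\ge0}\circ\Phi_{\qgr}.
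\end{equation}
Applying $q$ gives
$\Phi_\sing\circ\Theta_R\cong\Theta_S\circ\Phi_{\qgr}$, which is the first
assertion.

By Lemma \ref{lm:local}, the part of \eqref{eq:triangle} for $A=S$ in
non-negative degrees is a distinguished triangle
\[
 k[-n]\to S\to\RG_{\ge0}(\scO)\to k[1-n].
\]
Since $q(S)=0$, we obtain
$\Theta_S(\scO[n-1])\cong q(k)=\Phi_\sing(R/\frakm_R)$, which is the
second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The hypersurface ring $S$ is Gorenstein of dimension $3$ with parameter
$a+b+c+1-h=0$. The element $w$ is a non-zero-divisor in $S$, as it does
not divide $g$. Under Serre's theorem, $\Phi_{\qgr}$ is $\iota_*$ and
$\scO$ is $\scO_\scY$, so that Theorem \ref{th:general} gives both
assertions.
\end{proof}

\section{Noncommutative Gorenstein rings}
\label{sc:nc}

Orlov's construction \eqref{eq:theta} and his theorem also apply to right
modules over a noncommutative Noetherian graded algebra $A$ with $A_0=k$
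which has finite injective dimension $n$ and satisfies
\eqref{eq:gorenstein}. Here $\Gamma_*$ is defined as the right adjoint of
$\pi$, and dimension means injective dimension. Let $S$ be such an algebra
and $w\in S$ be a homogeneous non-zero-divisor of degree $d>0$ with
$wS=Sw$. Then $R=S/(w)$ is again Gorenstein, with parameter $a_S-d$, by
Rees' lemma (see \cite[Section 3]{Levasseur}), and $\Phi_{\qgr}$ and
$\Phi_\sing$ are defined as before.

We replace \v{C}ech complexes with injective resolutions. Recall from
\cite[Section 7]{AZ} that the injective objects of $\QGr A$ are the
objects $\pi I$ with $I\in\Gr A$ torsion-free and injective, and that
$I\to\Gamma_*\pi I$ is an isomorphism for such $I$. Moreover, every
injective module is the direct sum of a torsion module and a torsion-free
injective module. Applied to an injective resolution of $A$, this gives
the triangle \eqref{eq:triangle}.

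The following lemma comes from the classical change of rings argument for
injective modules. For general results on cohomology under a change of
rings, see \cite[Section 8]{AZ}.

\begin{lemma}\label{lm:injective}
Let $J$ be a torsion-free injective graded $R$-module, regarded as an
$S$-module. Then the natural map $J\to\RG_*(\pi J)$, formed over $S$, is
an isomorphism.
\end{lemma}

\begin{proof}
The injective hull $I$ of $J$ in $\Gr S$ is torsion-free, being an
essential extension of $J$. Multiplication by $w$ is a homomorphism
$I\to I'$, where $I'$ is $I(d)$ with the action twisted by the graded
automorphism $\sigma$ of $S$ defined by $sw=w\sigma(s)$. This homomorphism
is surjective, since $I$ is injective and $w$ is a non-zero-divisor. Its
kernel is an $R$-module and an essential extension of the injective
$R$-module $J$, and hence equals $J$. As $I'$ is also torsion-free and
injective, $\{\pi I\to\pi I'\}$ is an injective resolution of $\pi J$.
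Applying $\Gamma_*$ gives back the resolution $\{I\to I'\}$ of $J$.
\end{proof}

\begin{theorem}\label{th:nc}
Theorem \ref{th:general} holds for the algebras $S$ and $R$ of this
section.
\end{theorem}

\begin{proof}
Only \eqref{eq:commute} needs a new argument. Represent
$\scF\in D^b(\qgr R)$ by an injective resolution $\pi J^\bullet$, where
$J^\bullet$ is a bounded below complex of torsion-free injective
$R$-modules, so that $\RG_*(\scF)=J^\bullet$. By Lemma
\ref{lm:injective}, the terms of $\pi\Phi_{\gr}J^\bullet$ are
$\Gamma_*$-acyclic, and the natural map
$\Phi_{\gr}J^\bullet\to\RG_*(\Phi_{\qgr}\scF)$ is an isomorphism. It is
functorial in $\scF$, since $J^\bullet$ is functorial up to homotopy.
Taking non-negative degrees gives \eqref{eq:commute}.
\end{proof}

\end{document}
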